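\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{gzd}{(GZD)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}
\title[Good minimal models via log discrepancies]
  {Good minimal models of compact K\"ahler pairs via a local bound on log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

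\begin{abstract}
Z.~Hu and K.~Liu deduced from the good divisorial Zariski decomposition
(GZD) that every log canonical pair with real boundary on a normal compact
K\"ahler space has a good minimal model or a Mori fibre space. They also
deduced termination with K\"ahler scaling for divisorial log terminal pairs
on globally strongly $\Q$-factorial spaces. We give a simpler proof of both
theorems under the same hypothesis. It runs a single minimal model program
and needs no auxiliary minimal model. Termination comes from an elementary
bound for a log discrepancy over a point where $\Q$-Cartier divisors meet.
\end{abstract}

\subjclass[2020]{Primary 14E30; Secondary 32J27}
\keywords{Minimal model program, compact K\"ahler spaces, termination with
scaling, log discrepancies, minimal multiplicities}

\maketitle

\section{Introduction}

Write $\nu_V(\alpha)$ for Boucksom's minimal multiplicity of a
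pseudoeffective class $\alpha$ along a prime divisor $V$ of a compact
K\"ahler manifold, and put $N_\sigma(\alpha)=\sum_V\nu_V(\alpha)V$
\cite[\S3]{Bou}. As in \cite{HL}, the following statement is a standing
hypothesis. It is the subject of OpenAI's preprint
\cite[Theorem~2.13]{KA}, where it is derived from logarithmic Iitaka
subadditivity (see \cite{IS}).

\begin{gzd}
Let $B$ be a $\Q$-divisor with coefficients in $[0,1]$ and simple normal
crossing (snc) support on a compact K\"ahler manifold $X$, with $K_X+B$
pseudoeffective. Then for some modification $\mu\colon W\to X$, with $W$ a
compact K\"ahler manifold, $N=N_\sigma(\mu^*(K_X+B))$ is a $\Q$-divisor and
$\mu^*(K_X+B)\sim_\Q P+N$ for a semiample $\Q$-line bundle $P$.
\end{gzd}

We give a new proof of the following three results of Z.~Hu and K.~Liu
\cite[Theorem~1.1, Corollary~1.2, Theorem~1.3]{HL}. Boundaries have real
coefficients, and lc, dlt, klt and MMP have their usual meanings.

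\begin{theorem}\label{main}
Every lc pair $(X,B)$ on a normal compact K\"ahler space admits a good
minimal model $(Y,B_Y)$ or a Mori fibre space $(Y,B_Y)\to Z$, with $Y$
compact K\"ahler. For a dlt pair, $X\dashrightarrow Y$ can be chosen to
extract no divisors.
\end{theorem}

\begin{corollary}\label{nef}
If $(X,B)$ is as in Theorem~\ref{main} and $K_X+B$ is nef, then $K_X+B$ is
$\R$-linearly equivalent to the pullback of an ample $\R$-divisor under a
contraction onto a normal projective variety. If in addition $B$ has
rational coefficients, then a positive multiple of $K_X+B$ is a globally
generated line bundle.
\end{corollary}

\begin{theorem}\label{scaling}
Let $X$ be a globally strongly $\Q$-factorial compact K\"ahler space,
$(X,B)$ a dlt pair, and $\omega$ a K\"ahler class with $K_X+B+\omega$ nef.
Then a $(K_X+B)$-MMP with scaling of $\omega$ exists, and every such MMP is
finite. Its outcome is a good minimal model if $K_X+B$ is pseudoeffective,
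and a Mori fibre space if it is not.
\end{theorem}

Suppose that $D=K_X+B$ is pseudoeffective. We use (GZD) only to find
effective divisors $E_1,\dots,E_r\sim_\R D$ such that
$\nu_V(D)=\min_k\ord_VE_k$ for every prime divisor $V$ over $X$
(Proposition~\ref{finite}). On a model $X_i$ of the MMP this number splits
as $e+f$. Here $e$ is the least order along $V$ of the transforms of the
$E_k$, and $f$ is the amount by which the log discrepancy of $V$ has grown.

When the scaling number is small, $f$ makes up almost all of $e+f$,
uniformly in $V$ (Lemma~\ref{uniform}). When $X_i$ is not minimal, the
transforms of the $E_k$ have a common point. One normalized blowup at this
point gives a divisor $V$ with $e>0$ and $f\le Ce$, where $C$ does not
depend on $i$ (Lemma~\ref{local}). The two estimates are incompatible, so
the MMP stops. The foundations of the K\"ahler MMP are taken, as in
\cite{HL}, from the preprint of C.~D.~Hacon and L.~Xie \cite{HX}.
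Theorem~\ref{hx} lists what we need from it.

\medskip\noindent\textbf{Related work.}
Hu and Liu extend (GZD) to real boundaries by a polyhedral decomposition.
They then run a second MMP, for a generalized pair over the base of the
semiample fibration, control it by the length of extremal rays, and compare
its outcome with the given MMP at two scaling numbers. Y.~Li and S.~Rao
use a similar comparison for manifolds without boundary \cite{LR}. None of
these steps occurs below, and neither does the negativity lemma for
vertical divisors of \cite{HL}. We do keep one construction of Hu and Liu,
the product of $\mathbb P^1$-bundles in Step~1 of Lemma~\ref{smooth}
(see \cite[proof of Lemma~3.1]{HL}, and compare
\cite[proof of Corollary~1.1.9]{BCHM}). It is needed only for irrational
coefficients, and we give it in full.

Hacon and P.~Wang prove termination with K\"ahler scaling for klt pairs
with rational boundary, without assuming (GZD) \cite{HW}. The computation
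in Lemma~\ref{growth} and a uniform estimate related to
Lemma~\ref{uniform} appear in \cite[\S3]{HW}. There the estimate comes from
a descending chain condition for multiplier ideals, and it is combined
with a bound on Cartier indices and with vanishing theorems; see also
\cite{Kim}. Lemma~\ref{local} does not depend on Cartier indices, so we
need no such bound. That lemma is a valuative form of the bound on boundary
components through an lc point in \cite[Theorem~18.22]{Kol}. The idea of
comparing an effective adjoint divisor with log discrepancies along an MMP
is due to C.~Birkar \cite{Bir}, and was developed for Zariski
decompositions in \cite{HM,LX}. Those papers assume termination in lower
dimensions, which we do not use.

\medskip\noindent\textbf{AI disclosure.}
This note, including its proofs, was written by an AI system.

\section{Preliminaries}

\noindent\textbf{Pairs and classes.}
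Let $X$ be an irreducible normal compact K\"ahler space of positive
dimension. An $\R$-line bundle is an element of $\Pic(X)\otimes_\Z\R$, and
$\sim_\R$ denotes equality in this group. We use the same symbol for an
$\R$-line bundle and for its class in $H^{1,1}_{\mathrm{BC}}(X,\R)$. In a
pair $(X,B)$ the divisor $B$ has coefficients in $[0,1]$ and $K_X+B$ is an
$\R$-line bundle. The space $X$ is globally strongly $\Q$-factorial if each
reflexive sheaf of rank one on $X$ has an invertible reflexive power. In
that case $K_X$ and all prime divisors on $X$ are $\Q$-Cartier.

By a resolution we mean a modification from a compact K\"ahler manifold. A
class is pseudoeffective if its pullback to a resolution is. By Hironaka's
theorems, each prime divisor $V$ over $X$ appears on a resolution. We write
$a(V,X,B)$ for its log discrepancy, and $\ord_VE$ for its coefficient in
the pullback of an $\R$-Cartier divisor $E$.

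Let $p\colon W\to X$ be a resolution, $L$ an $\R$-line bundle on $X$ and
$G$ an $\R$-divisor on $W$. Then
\begin{equation}\label{push}
 G\sim_\R p^*L\quad\Longrightarrow\quad
 p_*G\text{ is $\R$-Cartier},\quad p_*G\sim_\R L,\quad G=p^*p_*G .
\end{equation}
Indeed, since $\R$ is flat over $\Z$, it suffices to treat an integral
divisor $G$ and a line bundle $L$ with $\cO_W(G)\simeq p^*L$. Then $G$ is
defined by the pullback of a meromorphic section of $L$.

\medskip\noindent\textbf{Semiample line bundles.}
We call $L$ semiample if $L\sim_\R\sum_ja_jL_j$ with $a_j>0$ and globally
generated line bundles $L_j$. Such an $L$ is nef.

\begin{lemma}\label{semiample}
If $E_1,\dots,E_r\sim_\R L$ are effective $\R$-Cartier divisors whose
supports have no common point, then $L$ is semiample.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the lattice of tuples $(C_1,\dots,C_r)$ of linearly
equivalent Cartier divisors with $\Supp C_k\subset\Supp E_k$. By flatness,
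$(E_1,\dots,E_r)\in\Lambda\otimes\R$. This point lies in the open cone on
which each $C_k$ has positive coefficients along all components of $E_k$.
Hence it is a positive combination of lattice points of that cone. For each
of these lattice points, $\cO_X(C_1)$ is globally generated.
\end{proof}

\noindent\textbf{Minimal multiplicities.}
On a compact K\"ahler manifold we use the following facts from
\cite[\S3]{Bou}. The function $\nu_V$ is homogeneous, convex and lower
semicontinuous on the pseudoeffective cone, and it vanishes on nef classes.
It is at most the infimum of the generic Lelong numbers along $V$ of the
closed positive currents in the class, with equality for big classes. The
sum $N_\sigma$ is finite. In particular, for a pseudoeffective class
$\alpha$, an effective $\R$-Cartier divisor $E$ and a nef class $\omega$,
\begin{align}
 \nu_V(\alpha+E)&\le\nu_V(\alpha)+\ord_VE,\label{upper}\\
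 \lim_{t\to0^+}\nu_V(\alpha+t\omega)&=\nu_V(\alpha).\label{limit}
\end{align}

Let $u\colon U\to W$ be a modification of compact K\"ahler manifolds and
$\beta$ a big class on $W$. The closed positive currents in $u^*\beta$ are
the pullbacks of those in $\beta$, and the latter dominate
$N_\sigma(\beta)$ by Siu's decomposition. So
$u_*N_\sigma(u^*\beta)=N_\sigma(\beta)$ and
$N_\sigma(u^*\beta)\ge u^*N_\sigma(\beta)$. By \eqref{limit} both relations
extend to pseudoeffective $\beta$. The first one lets us define
$\nu_V(\alpha)$, for a pseudoeffective class $\alpha$ on $X$ and a prime
divisor $V$ over $X$, by pulling back to any resolution containing $V$.
Formulas \eqref{upper} and \eqref{limit} remain true. The second one gives
\begin{equation}\label{lower}
 \nu_V(\alpha)\ge\ord_VN_\sigma(p^*\alpha)
\end{equation}
for every resolution $p\colon W\to X$, whether or not $V$ lies on $W$.

\medskip\noindent\textbf{Good minimal models and Mori fibre spaces.}
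We use the definitions of \cite[\S2]{HL}. Given a bimeromorphic map
$\phi\colon X\dashrightarrow Y$, let $B_Y$ be the sum of $\phi_*B$ and the
prime divisors extracted by $\phi$. Assume that $Y$ is globally strongly
$\Q$-factorial, that $(Y,B_Y)$ is dlt, and that on a common resolution
$p\colon W\to X$, $q\colon W\to Y$,
\begin{equation}\label{comparison}
 p^*(K_X+B)=q^*(K_Y+B_Y)+F,
\end{equation}
where $F$ is effective, $q$-exceptional, and positive along the strict
transform of each divisor contracted by $\phi$. If $K_Y+B_Y$ is semiample,
then $(Y,B_Y)$ is a \emph{good minimal model} of $(X,B)$. A projective
contraction $Y\to Z$ of an extremal ray is a \emph{Mori fibre space} of
$(X,B)$ if $Y$ and $Z$ are compact K\"ahler, $\dim Z<\dim Y$, and
$-(K_Y+B_Y)$ is ample over $Z$.

\medskip\noindent\textbf{The MMP with scaling.}
In the setting of Theorem~\ref{scaling}, an MMP with scaling of $\omega$ is
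a sequence $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ of the following
kind. Let $B_i$ and $\omega_i$ be the transforms of $B$ and $\omega$, and
put
$$
 D=K_X+B,\qquad D_i=K_{X_i}+B_i,\qquad
 \lambda_i=\min\{t\ge0\mid D_i+t\omega_i\text{ is nef}\}.
$$
If $\lambda_i=0$, the program stops. Otherwise one takes the contraction
$X_i\to Z_i$ of a $D_i$-negative extremal ray on which
$D_i+\lambda_i\omega_i$ vanishes. If $\dim Z_i<\dim X_i$, the program
stops. If not, $X_i\dashrightarrow X_{i+1}$ is the divisorial contraction
or the flip. The class $D_i+\lambda_i\omega_i$ and its transform are
pullbacks of one class on $Z_i$, so $\lambda_{i+1}\le\lambda_i$.

\begin{theorem}[Hacon--Xie]\label{hx}\leavevmode
\begin{enumerate}
\item An lc pair $(X,B)$ has a projective modification $p\colon X'\to X$
with $X'$ globally strongly $\Q$-factorial, $(X',B_{X'})$ dlt and
$K_{X'}+B_{X'}=p^*(K_X+B)$. For a dlt pair, $p$ can be chosen small.
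\item In the setting of Theorem~\ref{scaling}, the rays, contractions and
flips described above exist. Each $X_i$ is compact K\"ahler and globally
strongly $\Q$-factorial, and $(X_i,B_i)$ is dlt. Each $Z_i$ is compact
K\"ahler, $X_i\to Z_i$ is projective, and $-D_i$ is ample over $Z_i$.
\item If such an MMP is infinite, then $\lambda_i\to0$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorems~2.27, 2.28 and Corollary~2.29]{HX}. For (2) see
\cite[Theorem~1.3, Lemma~2.39 and Proposition~4.3]{HX}, and for (3) see
\cite[Theorem~1.5 and the proof of Theorem~5.16]{HX}. These results on
generalized klt pairs with big boundary apply here in the usual way. For
$0<\eta\ll t$ the pair $(X,B-\eta\lfloor B\rfloor)$ is klt, the class
$t\omega+\eta\lfloor B\rfloor$ is K\"ahler, and together they have adjoint
class $D+t\omega$. The steps with $\lambda_i>t$ are steps of a
$(D+t\omega)$-MMP with scaling.

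\begin{lemma}\label{growth}
Each map $X\dashrightarrow X_i$ satisfies \eqref{comparison}, say with
$F=F_i$. The class $D+\lambda_i\omega$ is pseudoeffective, and for every
prime divisor $V$ over $X$,
$$
 \nu_V(D+\lambda_i\omega)\le\ord_VF_i\le a(V,X_i,0).
$$
\end{lemma}
\begin{proof}
Let $q_j\colon W\to X_j$, $0\le j\le i$, be a common resolution. For $j<i$
the negativity lemma \cite[Lemma~1.3]{Wang} gives
$q_j^*D_j=q_{j+1}^*D_{j+1}+G_j$, where $G_j$ is effective, exceptional over
$X_{j+1}$, and positive along any divisor contracted in this step. So
\eqref{comparison} holds with $F_i=\sum_{j<i}G_j$. As $(X,B)$ is lc and
$B_i\ge0$,
$$
 \ord_VF_i=a(V,X_i,B_i)-a(V,X,B)\le a(V,X_i,0).
$$
The class $q_j^*(D_j+t\omega_j)-q_{j+1}^*(D_{j+1}+t\omega_{j+1})$ is affine
in $t$, equals $G_j$ at $t=0$, and vanishes at $t=\lambda_j$. Summing over
$j$ at $t=\lambda_i$ gives
$$
 q_0^*(D+\lambda_i\omega)=q_i^*(D_i+\lambda_i\omega_i)
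   +\sum_{j<i}(1-\lambda_i/\lambda_j)G_j .
$$
The first term on the right is nef, and the sum lies between $0$ and $F_i$.
The remaining claims follow from \eqref{upper}.
\end{proof}

\section{Minimal multiplicities for boundaries with real coefficients}

We say that effective $\R$-Cartier divisors $E_1,\dots,E_r$, $r\ge1$,
\emph{compute} an $\R$-line bundle $L$ on $X$ if $E_k\sim_\R L$ for all $k$
and
\begin{equation}\label{compute}
 \nu_V(L)=\min_k\ord_VE_k\qquad\text{for every prime divisor $V$ over $X$.}
\end{equation}
The inequality $\le$ always holds, by \eqref{upper}.

In the situation of (GZD), put $L=K_X+B$ and let $m$ be sufficiently
divisible. By \eqref{upper}, every member of $|km\mu^*L|$ contains $kmN$.
So $mL$ has the same section ring as the globally generated line bundle
$mP$. Together with \eqref{lower} this shows:
\begin{enumerate}
\item[(a)] the ring $\bigoplus_{k\ge0}H^0(X,kmL)$ is finitely generated;
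\item[(b)] for each $V$ over $X$, a general section $s$ of $mL$ has
$\ord_Vs=m\ord_VN\le m\nu_V(L)$.
\end{enumerate}
For a rational boundary the next lemma follows at once from (b), by taking
a basis of $H^0(X,mL)$.

\begin{lemma}\label{smooth}
Let $\Delta$ be a boundary with snc support on a compact K\"ahler manifold
$T$. If $K_T+\Delta$ is pseudoeffective, then it is computed by finitely
many divisors.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_h$ be the components of $\Delta$. Put
$\Delta(b)=\sum_ib_iS_i$ for $b\in\R^h$, and write $\Delta=\Delta(c)$.

\emph{Step 1. A finitely generated ring} (after \cite{HL}).
Let $\pi\colon\widetilde T\to T$ be the fibre product of the bundles
$\mathbb P(\cO_T\oplus\cO_T(S_i))$. It is a compact K\"ahler manifold. Let
$H_i$ be the tautological bundles, let $x_i\in H^0(H_i)$ and
$y_i\in H^0(H_i-\pi^*S_i)$ be the homogeneous fibre coordinates, and let
$z_i\in H^0(T,S_i)$ define $S_i$. Put
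$$
 \Gamma=\sum_i\divi\big(x_iy_i(x_i+z_iy_i)\big).
$$
Among the three components with index $i$, only those given by $x_i$ and
$x_i+z_iy_i$ meet. They meet over $S_i$, with local equations $u_i$ and
$u_i+z_i$, where $u_i=x_i/y_i$. Since $\sum_iS_i$ is snc, $\Gamma$ is a
reduced snc divisor. From $K_{\widetilde T/T}\sim-\sum_i\divi(x_iy_i)$ we
obtain
$$
 K_{\widetilde T}+\Gamma\sim\pi^*K_T+\sum_iH_i
 \sim\pi^*\Big(K_T+\sum_iS_i\Big)+\sum_i\divi(y_i).
$$
The last expression shows that $K_{\widetilde T}+\Gamma$ is
pseudoeffective, so (a) applies to it. The middle one identifies its
sections of degree $d$ with forms of degree $d$ in each pair $(x_i,y_i)$.
Thus for some $m>0$ the multigraded ring
$$
 R=\bigoplus_{d\in m\Z_{\ge0}}\ \bigoplus_{w\in\{0,\dots,d\}^h}
   H^0\big(T,dK_T+\Delta(w)\big)
$$
is generated by finitely many nonzero sections $s_1,\dots,s_l$, of
multidegrees $(d_j,w_j)$ with $d_j>0$.

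\emph{Step 2. Passing to the limit.} For $\tau$ in the simplex
$\Sigma=\{\tau\in\R_{\ge0}^l\mid\sum_j\tau_j=1\}$ put
$$
 b(\tau)=\sum_j\frac{\tau_j}{d_j}w_j,\qquad
 E(\tau)=\sum_j\frac{\tau_j}{d_j}\divi(s_j)\sim_\R K_T+\Delta(b(\tau)).
$$
Fix a prime divisor $V$ over $T$. Let $c'\in[0,1]^h$ be rational with
$c'_i\ge c_i$ for all $i$, so that $K_T+\Delta(c')$ is pseudoeffective. By
(b) there is an $s\in R$ of some multidegree $(d,dc')$, $d>0$, with
$\ord_Vs\le d\,\nu_V(K_T+\Delta(c'))$. Write $s$ as a linear combination of
monomials $\prod_js_j^{n_j}$ of this multidegree. One of them has order at
most $\ord_Vs$ along $V$. Its exponents give a point $\tau\in\Sigma$,
$\tau_j=n_jd_j/d$, with $b(\tau)=c'$ and, by \eqref{upper},
$$
 \ord_VE(\tau)\le\nu_V(K_T+\Delta(c'))
 \le\nu_V(K_T+\Delta)+\ord_V\Delta(c'-c).
$$
Let $c'\to c$. As $\Sigma$ is compact, the polytope
$\Pi=\{\tau\in\Sigma\mid b(\tau)=c\}$ contains a point $\tau$ with
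$\ord_VE(\tau)\le\nu_V(K_T+\Delta)$. The left side is linear in $\tau$, so
the inequality also holds at a vertex of $\Pi$. Since $\Pi$ does not depend
on $V$, the divisors $E(\tau)$ at its vertices compute $K_T+\Delta$.
\end{proof}

\begin{proposition}\label{finite}
If $(X,B)$ is an lc pair on a normal compact K\"ahler space and $K_X+B$ is
pseudoeffective, then $K_X+B$ is computed by finitely many divisors.
\end{proposition}
\begin{proof}
Take a projective log resolution $p\colon T\to X$, and let $\Delta$ be the
sum of $p_*^{-1}B$ and the exceptional prime divisors. Then
$K_T+\Delta=p^*(K_X+B)+A$ with $A$ effective and exceptional. By
Lemma~\ref{smooth}, some divisors $E'_1,\dots,E'_r$ compute $K_T+\Delta$.
Put $E_k=p_*E'_k\ge0$. Applying \eqref{push} to $E'_k-A$ gives
$E_k\sim_\R K_X+B$ and $p^*E_k=E'_k-A$. By \eqref{upper},
\[
 \min_k\ord_VE_k=\nu_V(K_T+\Delta)-\ord_VA\le\nu_V(K_X+B).\qedhere
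\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nef}]
Let $E_1,\dots,E_r$ compute $K_X+B$. If their supports had a common point,
a divisor $V$ centred at that point would have $\nu_V(K_X+B)>0$, which
nefness excludes. So Lemma~\ref{semiample} gives
$K_X+B\sim_\R\sum_ja_jL_j$ with $a_j>0$ and $L_j$ globally generated. The
$L_j$ define a map to a product of projective spaces, and its Stein
factorization is the required contraction. If $B$ is rational, the
relation is a rational linear system in the $a_j$. It then has a positive
rational solution, and we clear denominators.
\end{proof}

\section{Termination with K\"ahler scaling}

The two lemmas of this section do not use (GZD). In the first, the constant
$n$ is independent of the Cartier indices.

\begin{lemma}\label{local}
Let $Y$ be a normal compact complex space of dimension $n$ with $K_Y$
$\Q$-Cartier. Let $Q_1,\dots,Q_r$ be $\Q$-Cartier prime divisors, not
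necessarily distinct, through a point $y$. Then some prime divisor $V$ over
$Y$ with centre $y$ satisfies
$$
 a(V,Y,0)\le n\min_k\ord_VQ_k .
$$
\end{lemma}
\begin{proof}
Choose $m>0$ such that $mQ_k=\divi(g_k)$ near $y$ for $1\le k\le r$. Let
$g_{r+1},\dots,g_l$ be the $m$-th powers of nonzero generators of the
maximal ideal of $y$. Then each $\frac1m\divi(g_k)$ is an effective
\emph{integral} divisor near $y$. The ideal $\mathfrak a=(g_1,\dots,g_l)$
vanishes only at $y$, so it extends trivially to an ideal sheaf on $Y$. Let
$\rho\colon Y'\to Y$ be its normalized blowup, let $V$ be a component of
the divisor $\rho^{-1}(y)$, and put $d=\min_{k\le l}\ord_Vg_k>0$.

The map $(g_1:\dots:g_l)\colon V\to\mathbb P^{l-1}$ is finite, hence an
immersion at a general point. So we can choose $h_1,\dots,h_n$ among the
$g_k$, all of order $d$ along $V$, such that $h_2/h_1,\dots,h_n/h_1$
restrict to local coordinates at a general point of $V$. Near $y$ consider
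the meromorphic $n$-form
$$
 \eta=\frac{\mathrm dh_1}{h_1}\wedge\dots\wedge\frac{\mathrm dh_n}{h_n}
 =\frac{\mathrm dh_1}{h_1}\wedge\mathrm d\log\frac{h_2}{h_1}\wedge\dots
   \wedge\mathrm d\log\frac{h_n}{h_1}.
$$
By the second expression, $\rho^*\eta$ has a pole of order exactly one
along $V$. Using $K=\divi(\eta)$ as a canonical divisor of $Y$ near $y$, we
get $a(V,Y,0)=-\ord_VK$. By the first expression, $\eta$ has at most simple
poles on $Y$, all of them along zeros of the $h_j$. Hence the $\Q$-Cartier
divisor $K+\sum_j\frac1m\divi(h_j)$ is effective. Its order along $V$ is
therefore nonnegative, that is, $a(V,Y,0)\le nd/m$. Finally
$d/m\le\ord_VQ_k$ for every $k\le r$.
\end{proof}

\begin{lemma}\label{uniform}
Let $L$ be an $\R$-line bundle on $X$ computed by $E_1,\dots,E_r$, let
$\omega$ be a nef class, and let $0<\theta<1$. Then there is a $t_0>0$ such
that
$$
 \nu_V(L+t\omega)\ge\theta\,\nu_V(L)
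$$
for all $t\in[0,t_0]$ and all prime divisors $V$ over $X$.
\end{lemma}
\begin{proof}
After pulling back to a resolution we may assume that $X$ is smooth. Choose
$\Q$-divisors $E'_k$ with $\sqrt\theta\,E_k\le E'_k\le E_k$, and $m>0$ such
that all $mE'_k$ are integral. Take a resolution $p\colon W\to X$ on which
the ideal $\sum_k\cO_X(-mE'_k)$ becomes invertible, equal to $\cO_W(-mG)$
say. Then $\ord_VG=\min_k\ord_VE'_k$, so \eqref{compute} gives
$$
 \sqrt\theta\,\nu_V(L)\le\ord_VG\le\nu_V(L)\qquad\text{for every }V.
$$
Apply the second inequality and \eqref{limit} to the finitely many
components of $G$. This gives a $t_0>0$ with
$N_\sigma(p^*(L+t\omega))\ge\sqrt\theta\,G$ for $0\le t\le t_0$. For such
$t$ and every $V$, \eqref{lower} and the first inequality yield
$\nu_V(L+t\omega)\ge\sqrt\theta\ord_VG\ge\theta\,\nu_V(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scaling}]
An MMP with scaling exists by Theorem~\ref{hx}(2). Suppose that one of them
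is infinite. Then $\lambda_i\to0$ by Theorem~\ref{hx}(3), so $D=K_X+B$ is
pseudoeffective by Lemma~\ref{growth}. By Proposition~\ref{finite}, some
divisors $E_1,\dots,E_r$ compute $D$. Let $\delta>0$ be a lower bound for
their nonzero coefficients, put $n=\dim X$, and fix $\theta$ with
$$
 \frac n{n+\delta}<\theta<1 .
$$
Take $t_0$ from Lemma~\ref{uniform} and an index $i$ with
$\lambda_i\le t_0$.

Let $E_{k,i}$ be the transform of $E_k$ on $X_i$. The MMP extracts no
divisors, so the nonzero coefficients of $E_{k,i}$ are at least $\delta$.
On a common resolution $p\colon W\to X$, $q\colon W\to X_i$ we have
$p^*E_k-F_i\sim_\R q^*D_i$. By \eqref{push},
\begin{equation}\label{split}
 E_{k,i}\sim_\R D_i,\qquad p^*E_k=q^*E_{k,i}+F_i .
\end{equation}
Since $D_i$ is not nef, Lemma~\ref{semiample} shows that the supports of
the $E_{k,i}$ have a common point $y$. For each $k$ choose a component
$Q_k$ of $E_{k,i}$ through $y$, and let $V$ be the divisor given by
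Lemma~\ref{local}. Put
$$
 e=\min_k\ord_VE_{k,i}\ge\delta\min_k\ord_VQ_k>0,\qquad f=\ord_VF_i\ge0 .
$$
By \eqref{compute} and \eqref{split}, $\nu_V(D)=e+f$. Now
Lemmas~\ref{uniform}, \ref{growth} and~\ref{local} give
$$
 \theta(e+f)\le\nu_V(D+\lambda_i\omega)\le f\le a(V,X_i,0)
 \le\frac{ne}{\delta}.
$$
Hence $\theta\le f/(e+f)\le n/(n+\delta)$, against the choice of $\theta$.

So every MMP with scaling stops, at $X_i$ say, and \eqref{comparison} holds
by Lemma~\ref{growth}. If $D_i$ is nef, then $D$ is pseudoeffective by
\eqref{comparison}, and $(X_i,B_i)$ is a good minimal model by
Corollary~\ref{nef}. Otherwise $X_i\to Z_i$ is a Mori fibre space by
Theorem~\ref{hx}(2). In that case $X_i$ is covered by curves of negative
$D_i$-degree, so $D_i$ is not $\R$-linearly equivalent to an effective
divisor. By Proposition~\ref{finite} and \eqref{split}, $D$ is then not
pseudoeffective.
\end{proof}

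\begin{proof}[Proof of Theorem~\ref{main}]
Let $X'\to X$ be the modification in Theorem~\ref{hx}(1). Being projective
over $X$, the space $X'$ is compact K\"ahler. Choose a K\"ahler class
$\omega$ on $X'$ with $K_{X'}+B_{X'}+\omega$ nef. Theorem~\ref{scaling}
gives a map $X'\dashrightarrow Y$ which extracts no divisors and is a good
minimal model or a Mori fibre space of $(X',B_{X'})$. The maps
$X'\dashrightarrow Y$ and $X\dashrightarrow Y$ define the same boundary
$B_Y$. As $X'\to X$ is crepant, they also define the same divisor $F$ in
\eqref{comparison}. Every prime divisor of $X$ appears on $X'$, so the
condition on contracted divisors passes from $X'$ to $X$. Thus $Y$ is a
good minimal model or a Mori fibre space of $(X,B)$. If $(X,B)$ is dlt, we
choose $X'\to X$ small, and then $X\dashrightarrow Y$ extracts no divisors.
\end{proof}

\end{document}
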